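\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\newcommand{\con}{\models_{\mathrm{con}}}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Implication between congruence identities is not compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to the compactness problem for congruence varieties. Positive answers were known for special conclusions, such as the modular and the distributive law.

In detail, we exhibit lattice identities $\eps_1,\eps_2,\dots$ and $\eps$ in seven variables such that every variety whose congruence lattices satisfy all the $\eps_k$ also satisfies $\eps$, while no finite set of the $\eps_k$ suffices. The counterexamples are varieties generated by algebras with $48$ elements.

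We also find a recursive set of lattice identities whose consequences for congruence lattices are not recursively enumerable, and a descending chain of congruence varieties whose intersection is not a congruence variety.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{variety} is a class of algebras of one type which is defined by equations. The \emph{congruences} of an algebra $\mathbf A$ are the kernels of the homomorphisms with domain $\mathbf A$; they form a lattice $\Con\mathbf A$. A lattice identity is a \emph{congruence identity} of a variety $\V$ if it holds in $\Con\mathbf A$ for every $\mathbf A\in\V$. For instance, the modular law is a congruence identity of groups, and the distributive law is a congruence identity of lattices. The variety of lattices generated by all these $\Con\mathbf A$ is the \emph{congruence variety} of $\V$.

For a set $\Sigma$ of lattice identities, write $\Sigma\con\eps$ if $\eps$ is a congruence identity of every variety having all the members of $\Sigma$ as congruence identities. Nation \cite{N} discovered that this relation differs from ordinary consequence in lattices. A well-known instance is the theorem of Freese and J\'onsson \cite{FJ} that congruence modular varieties are congruence Arguesian. See J\'onsson \cite{J} for a survey.

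Ordinary equational consequence is \emph{compact}: whatever follows from a set of identities follows from a finite subset. It also has a complete effective calculus, due to Birkhoff. It is natural to ask whether $\con$ shares these properties, and the known results point to a positive answer. By Day and Freese \cite{DF}, if $\Sigma\con\eps$ and $\eps$ is the modular law, then a single member of $\Sigma$ is enough. Cz\'edli proved compactness when $\eps$ is the distributive law \cite{C1}, and later when $\eps$ is a diamond identity \cite{C3}. Cz\'edli and Freese \cite{CF} showed that one can decide whether a given identity implies congruence modularity, or congruence distributivity. As far as we know, compactness for an arbitrary conclusion has remained open since these works.

The difficulty is one of lengths. Pixley \cite{Px} and Wille \cite{W} translate a congruence identity into the existence of terms, but neither the number nor the arity of the terms is bounded in advance. Lipparini \cite{L} determines sharp relations among such lengths in the distributive and modular cases, and closes with a discussion of $\con$. Here we show that, beyond modularity, unbounded lengths destroy both compactness and effectiveness.

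\begin{theorem}\label{main}
There are lattice identities $\eps_1,\eps_2,\dots$ and $\eps$, in seven variables, with the following properties.
\begin{enumerate}[(i)]
\item $\{\eps_1,\eps_2,\dots\}\con\eps$.
\item For every $k$, some algebra of finite type with $48$ elements generates a variety which has $\eps_1,\dots,\eps_k$, but not $\eps$, as congruence identities.
\end{enumerate}
In particular, $\con$ is not compact.
\end{theorem}

Thus no system of rules with finitely many premises, effective or not, is sound and complete for $\con$. The next theorem shows that no other effective procedure can list the consequences, either.

\begin{theorem}\label{nonre}
There is a recursive set $\Sigma$ of lattice identities such that the set $\{\eps\mid\Sigma\con\eps\}$ is $\Pi^0_2$-hard. In particular, neither this set nor its complement is recursively enumerable.

If in the definition of $\con$ we consider only varieties generated by a finite algebra of finite type, then the set of consequences of $\Sigma$ is $\Pi^0_2$-complete.
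\end{theorem}

\begin{theorem}\label{chain}
There is a descending chain of congruence varieties of finitely generated varieties whose intersection is not a congruence variety.
\end{theorem}

All three theorems follow from Theorem \ref{sumup} and its proof.

\subsection*{Hints to the proof}
There are two ingredients. The first is an infinitary rule. In every variety with a nontrivial congruence identity, $\alpha\wedge(\beta\vee\gamma)$ is the union of a chain of congruences $\alpha\wedge\beta_k$, where the $\beta_k$ are fixed lattice terms. Hence a suitable identity about $\alpha\wedge(\beta\vee\gamma)$ follows from the infinitely many corresponding identities about the $\alpha\wedge\beta_k$.

The second ingredient shows that infinitely many are needed. An element of our algebras has a \emph{position}, in a distributive lattice, and a \emph{value}, in an abelian group of exponent $p^2$. The join $\beta\vee\gamma$ can identify two values by carrying them, in alternating $\beta$- and $\gamma$-steps, to a distant position at which they collapse. We add an operation which shortens any trip of at most $K$ steps to two steps, at the price of multiplying the values by $p$. Since $p^2=0$, the operation cannot usefully be applied twice, and long trips remain long. A lattice identity is able to detect whether the values which need a long trip form a group of exponent $p$.

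\subsection*{Earlier ideas used}
Placing one algebra over the points of another comes from Polin's variety \cite{Po,DF}. We use a distributive lattice where Polin uses a Boolean algebra. This choice, and the use of a carefully chosen subalgebra of a product to keep chains of congruences long, were suggested by \cite{L}. Our description of congruences is the usual kernel--trace description for inverse semigroups \cite{Pe}. Lattice identities detecting arithmetical properties of abelian groups are due to Herrmann and Huhn \cite{HH} and to Hutchinson and Cz\'edli \cite{HC}. The terms $\beta_k$ modify those used by Cz\'edli \cite{C2} for meet semidistributivity. Lemma \ref{tol} is in the spirit of arguments in \cite{KS,KK}, and we claim no novelty for it. We prove all that we need from these sources, except for Theorem \ref{taylor}.

\subsection*{A brief summary}
Section \ref{prel} introduces the identities, and Section \ref{rule} proves the infinitary rule. In Section \ref{constr} we construct the varieties and show that the conclusion fails in them. In Section \ref{valid} we show that they satisfy the premises. Section \ref{sum} puts the pieces together, and Section \ref{fur} lists what remains open.

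\section{Taylor terms and some lattice identities}\label{prel}

Meets are denoted by juxtaposition and joins by $\vee$. An inequality $s\le t$ is regarded as the identity $st=s$. A lattice identity is \emph{nontrivial} if it fails in some lattice. We say that a variety of algebras \emph{satisfies} a lattice identity if it has it as a congruence identity. The least congruence is denoted by $0$, and $R^h$ is the $h$-fold composition of a relation $R$.

\begin{definition}
An $n$-ary term $t$ is a \emph{Taylor term} for $\V$ if $t(x,\dots,x)=x$ holds in $\V$ and, for every $i\le n$, some equation
\[
t(u_1,\dots,u_n)=t(v_1,\dots,v_n)
\]
holds in $\V$, where all the $u_j$, $v_j$ belong to $\{x,y\}$, with $u_i=x$ and $v_i=y$.
\end{definition}

The following result is classical. It combines \cite{Px,W} with Taylor \cite{T}; see also \cite{KK}.

\begin{theorem}\label{taylor}
A variety which satisfies a nontrivial lattice identity has a Taylor term.
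\end{theorem}

\begin{definition}\label{betak}
Define lattice terms in the variables $\alpha,\beta,\gamma$ by
\[
\beta_0=\beta\vee\alpha\gamma,\qquad
\gamma_k=\gamma\vee\beta_k(\alpha\vee\gamma),\qquad
\beta_{k+1}=\beta\vee\alpha\gamma_k .
\]
It is convenient to let $\beta_\infty$ denote the term $\beta\vee\gamma$.
\end{definition}

\begin{remark}\label{betarem}
By an immediate induction, in every lattice
\[
\beta_0\le\beta_1\le\dots\le\beta_\infty,\qquad
\gamma\vee\alpha\beta\le\gamma_0\le\gamma_1\le\dots\le\alpha\vee\gamma .
\]
In a distributive lattice, for every finite $k$,
\[
\beta_k=\beta\vee\alpha\gamma,\qquad \gamma_k=\gamma\vee\alpha\beta,\qquad \alpha\beta_k=\alpha\beta_\infty .
\]
\end{remark}

\begin{definition}
Let $p$ be a prime. In the variables $y,x_0,\dots,x_p$ put
\[
z_i(y)=(y\vee x_i)\bigvee_{j\ne i}x_j,\qquad
P(y)=y\bigvee_{i=0}^p z_i(y),
\]
and let $\delta_p$ be the identity
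\[
z_0(y)\le z_1(y)\vee\dots\vee z_p(y)\vee P(P(y)).
\]
\end{definition}

\begin{lemma}\label{delta}
\begin{enumerate}[(i)]
\item If every element of an abelian group $G$ has finite order not divisible by $p^2$, then the lattice of subgroups of $G$ satisfies $\delta_p$.
\item The lattice of subgroups of $(\mathbb Z_{p^2})^{p+1}$ does not satisfy $\delta_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y,x_0,\dots,x_p$ be subgroups. Suppose that $w\in y$ and $w=a_0+\dots+a_p$, with $a_i\in x_i$. Then $w-a_i\in z_i(y)$, and
\begin{equation}\label{pw}
\sum_{i=0}^p(w-a_i)=pw,
\end{equation}
so $pw\in P(y)$. The same argument, applied to $pw=pa_0+\dots+pa_p$ and to the subgroup $P(y)$, gives $p^2w\in P(P(y))$. The order of $pw$ is prime to $p$, so $pw$ is a multiple of $p^2w$. Hence $pw\in P(P(y))$.

Every element of $z_0(y)$ has the form $w-a_0$, with $w$ and the $a_i$ as above. By \eqref{pw} it belongs to the right-hand side of $\delta_p$.

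(ii) Let $b_0,\dots,b_p$ be the standard basis and let $\one$ be its sum. Let $x_i$ be generated by $b_i$ and $y$ by $\one$. For a subgroup $H$ of $\mathbb Z_{p^2}$ we have $z_i(H\one)=H(\one-b_i)$. A sum $\sum_{i=0}^p c_i(\one-b_i)$ is a multiple of $\one$ exactly when all the $c_i$ have the same value $c$, and then it equals $pc\one$. Thus $P(H\one)=pH\one$, and so $P(P(y))=0$.

If $\delta_p$ held, we could write $\one-b_0=\sum_{i=1}^p c_i(\one-b_i)$. Coordinate $0$ gives $\sum c_i=0$. Then coordinate $j\ge1$ gives $c_j=-1$. So $p=0$ in $\mathbb Z_{p^2}$, which is false.
\end{proof}

\begin{definition}\label{epsdef}
For $p$ a prime and $1\le k\le\infty$, let $\eps_{p,k}$ be the identity obtained from $\delta_p$ by replacing each variable $\xi$ with
\[
\xi^{(k)}=\alpha\beta_1\vee\xi\alpha\beta_k .
\]
\end{definition}

The identity $\eps_{p,k}$ has $p+5$ variables. The map $\xi\mapsto\xi^{(k)}$ sends a lattice onto its interval $[\alpha\beta_1,\alpha\beta_k]$. Hence a lattice satisfies $\eps_{p,k}$ if and only if all its intervals of this form satisfy $\delta_p$. In particular, $\eps_{p,k'}$ implies $\eps_{p,k}$ whenever $k\le k'\le\infty$.

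\section{An infinitary rule for varieties with a Taylor term}\label{rule}

\begin{lemma}\label{tol}
Let $\alpha,\beta,\gamma$ be congruences of an algebra in a variety with a Taylor term. If $\alpha\cap(\beta\circ\gamma)=0$, then $\alpha(\beta\vee\gamma)=0$.
\end{lemma}

\begin{proof}
The relation $T=(\beta\circ\gamma)\cap(\gamma\circ\beta)$ is reflexive, symmetric and admissible, and its transitive closure is $\beta\vee\gamma$. By assumption $\alpha\cap T=0$; in particular $\alpha\beta=\alpha\gamma=0$. It is enough to show that $\alpha\cap T^h=0$ implies $\alpha\cap T^{2h}=0$.

So let $a\mathrel\alpha a'$ and $a\mathrel{T^h}c\mathrel{T^h}a'$. Let $t$ be an $n$-ary Taylor term and fix $i\le n$. For an $n$-tuple $\bar w$, let $\bar w[b]$ be the result of replacing its $i$th entry with $b$. We claim that
\begin{equation}\label{tc}
t(\bar w[a])=t(\bar w[a'])
\end{equation}
for every $\bar w$ with entries in the $(\beta\vee\gamma)$-block of $a$.

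Put $x=a$ and $y=c$ in the $i$th Taylor equation. We get tuples $\bar u,\bar v$ with entries in $\{a,c\}$ such that $t(\bar u)=t(\bar v)$, $u_i=a$ and $v_i=c$. The tuples $\bar u[a']$ and $\bar v$ are $T^h$-related in each entry, so $t(\bar u[a'])\mathrel{T^h}t(\bar v)=t(\bar u)$. Also $t(\bar u[a'])\mathrel\alpha t(\bar u)$. Hence \eqref{tc} holds for $\bar u$.

Suppose that \eqref{tc} holds for $\bar w$, and that $\bar w'$ is $\beta$-related to $\bar w$ in each entry. Then $t(\bar w'[a])$ and $t(\bar w'[a'])$ are related both by $\beta$ and by $\alpha$, so they are equal. The same applies to $\gamma$. Every tuple under consideration is reached from $\bar u$ by finitely many such moves, and the claim follows.

Using the claim for $i=1,\dots,n$ in turn, we get
\[
a=t(a,a,\dots,a)=t(a',a,\dots,a)=\dots=t(a',a',\dots,a')=a'. \qedhere
\]
\end{proof}

\begin{theorem}\label{limit}
If $\alpha,\beta,\gamma$ are congruences of an algebra in a variety with a Taylor term, then
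\[
\alpha(\beta\vee\gamma)=\bigcup_{k<\infty}\alpha\beta_k .
\]
\end{theorem}

\begin{proof}
Let $\beta^*$ and $\gamma^*$ be the unions of the chains $(\beta_k)_{k<\infty}$ and $(\gamma_k)_{k<\infty}$. By Definition \ref{betak} and Remark \ref{betarem},
\[
\alpha\gamma^*\le\beta^*,\qquad \beta^*(\alpha\vee\gamma)\le\gamma^*\le\alpha\vee\gamma .
\]
In particular $\alpha\beta^*=\alpha\gamma^*$. Call this congruence $\mu$.

Suppose that $a\mathrel\alpha a'$ and $a\mathrel{\beta^*}c\mathrel{\gamma^*}a'$. Then $(a,c)$ belongs to $\beta^*$ and to $\alpha\vee\gamma^*=\alpha\vee\gamma$, hence to $\gamma^*$. So $(a,a')\in\alpha\gamma^*=\mu$.

Thus Lemma \ref{tol} applies to $\alpha/\mu$, $\beta^*/\mu$ and $\gamma^*/\mu$ in the quotient by $\mu$. It gives $\alpha(\beta\vee\gamma)\le\alpha(\beta^*\vee\gamma^*)\le\mu=\alpha\beta^*$. The other inclusion holds in every lattice.
\end{proof}

\begin{remark}
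Some assumption is necessary in Theorem \ref{limit}. On a four-element set take the partitions $\beta=01|23$, $\gamma=0|12|3$ and $\alpha=03|1|2$. Then $\alpha\beta_k=0$ for every finite $k$, while $\alpha\le\beta\vee\gamma$.
\end{remark}

\section{The main constructions}\label{constr}

Throughout this section and the next, $p$ is a prime and $K\ge2$ is an integer.

\begin{construction}\label{A}
The type consists of binary operations $+$ and $\partial$, a unary operation $-$, a ternary operation $m$, and a $(K+1)$-ary operation $\lambda$. Let $\mathbf C$ and $\mathbf Z$ be the algebras on $C=\{0,1,\dots,11\}$ and on $\mathbb Z_{p^2}$ given by the following table. The entries use ordinary arithmetical notation, and $d(x,y)=\lfloor|x-y|/2\rfloor$.
\[
\begin{array}{c|c|c}
 & \mathbf C & \mathbf Z\\ \hline
x+y & \max(x,y) & x+y\\
-x & x & -x\\
m(x,y,z) & \text{the median of } x,y,z & 0\\
\partial(x,y) & d(x,y) & 0\\
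\lambda(x_0,\dots,x_K) & \max\bigl(x_0,d(x_0,x_1),\dots,d(x_{K-1},x_K)\bigr) & px_K
\end{array}
\]
Let $\mathbf A_{p,K}=\mathbf C\times\mathbf Z$, an algebra with $12p^2$ elements, and let $\V_{p,K}$ be the variety it generates. Both $\mathbf C$ and $\mathbf Z$ belong to $\V_{p,K}$.
\end{construction}

\begin{construction}\label{B}
Let $n=K+1$. For an $n$-tuple $u$ of integers, let $\|u\|$ be the largest absolute value of its entries. Put
\begin{align*}
D&=\{u\in C^n\mid \text{for all } j<n,\text{ if } u_{j+1}>5,\text{ then } u_j=11\},\\
F&=\{(u,v)\in D^2\mid \|u-v\|\le1\}.
\end{align*}

The set $D$ is closed under maxima and medians. It is closed under $d$, since all the values of $d$ are at most $5$. So $D$ is a subuniverse of $\mathbf C^n$.

If each argument of $\max$, of the median or of $d$ is changed by at most $1$, then the result changes by at most $1$. So $F$ is the universe of a subalgebra $\mathbf F$ of $\mathbf C^n\times\mathbf C^n$.

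Let $M=(\mathbb Z_{p^2})^{p+1}$ and
\[
\mathbf B_{p,K}=\mathbf F\times\mathbf Z^{p+1}\in\V_{p,K}.
\]
We write its elements as $(u,v,a)$, with $(u,v)\in F$ and $a\in M$. Finally, for $u\in D$ define a subgroup of $M$ by
\[
S(u)=\begin{cases}
0 & \text{if } \|u\|\le2,\\
pM & \text{if } \|u\|\ge3 \text{ and } u_n<11,\\
M & \text{if } u_n=11.
\end{cases}
\]
If $u\le u'$ in each entry, then $S(u)\subseteq S(u')$.
\end{construction}

\begin{lemma}\label{lift}
If $u^0,\dots,u^K\in D$ and $w=\lambda(u^0,\dots,u^K)$, then $pS(u^K)\subseteq S(w)$.
\end{lemma}

\begin{proof}
If $u^K_n<11$, then $pS(u^K)=0$. So assume that $u^K_n=11$. We have to show that $\|w\|\ge3$. Suppose not. Then $\|u^0\|\le2$, and $\|u^i-u^{i-1}\|\le5$ for $1\le i\le K$.

For $u\in D$, let $h(u)$ be the number of entries larger than $5$. These entries form an initial segment of $u$, and all of them but the last are equal to $11$. If $h(u^i)\ge h(u^{i-1})+2$, then for $j=h(u^{i-1})+1$ we get $u^{i-1}_j\le5$ and $u^i_j=11$, which is impossible. Hence $h$ grows by at most $1$ at each step. As $h(u^0)=0$, we get $h(u^K)\le K$. But $u^K_n=11$ gives $h(u^K)=n=K+1$.
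\end{proof}

\begin{theorem}\label{fails}
The identity $\eps_{p,\infty}$ fails in $\Con\mathbf B_{p,K}$.
\end{theorem}

\begin{proof}
Relate $(u,v,a)$ and $(u',v',a')$
\begin{align*}
&\text{by }\alpha, &&\text{if } u=u' \text{ and } v=v';\\
&\text{by }\beta, &&\text{if } u=u' \text{ and } a-a'\in S(u);\\
&\text{by }\gamma, &&\text{if } v=v' \text{ and } a=a'.
\end{align*}
The relations $\alpha$ and $\gamma$ are kernels of projections. The relation $\beta$ is plainly preserved by $-$, $m$ and $\partial$. It is preserved by $+$ since $S$ is monotone, and by $\lambda$ because of Lemma \ref{lift}. So all three are congruences. Consider the $\alpha$-block
\[
O=\{(0,0,a)\mid a\in M\}.
\]

\emph{The congruence $\beta\vee\gamma$ relates any two elements of $O$.} Starting from the zero tuple, raise the first entry by $1$ at a time until it is $11$, then do the same with the second entry, and so on. We stay in $D$ and end at $u^*=(11,\dots,11)$. If $u,u'$ are consecutive tuples on this path, then
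\[
(u,u,a)\mathrel\beta(u,u',a)\mathrel\gamma(u',u',a).
\]
So $(0,0,a)$ is $(\beta\vee\gamma)$-related to $(u^*,u^*,a)$. Since $S(u^*)=M$, the latter elements are all $\beta$-related.

\emph{The congruence $\beta_1$ relates no two distinct elements of $O$.} We have $\alpha\gamma=0$, so $\beta_0=\beta$. The congruence $\alpha\vee\gamma$ does not change $v$, and $\beta$ does not change $u$. Hence $\beta(\alpha\vee\gamma)=\alpha\beta$ and $\gamma_0=\gamma\vee\alpha\beta$.

If $\|v\|\le1$, then every element with second component $v$ has $\|u\|\le2$, so its $\alpha\beta$-block is a singleton. Therefore the $\gamma_0$-block of such an element is its $\gamma$-block, and its $\alpha\gamma_0$-block is a singleton. Now the $\beta$-block of $(0,0,a)$ consists of the elements $(0,v,a)$ with $\|v\|\le1$. It follows that this is also a block of $\beta_1=\beta\vee\alpha\gamma_0$. It meets $O$ only in $(0,0,a)$.

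To conclude, for a subgroup $H$ of $M$ let $\xi_H$ consist of those pairs in $\alpha$ whose last components differ by an element of $H$. This is a congruence, since the operations of $\mathbf Z$ are additive. Restriction to $O$ is a lattice homomorphism on the congruences below $\alpha$. By the two facts just proved, it sends
\[
\xi_H^{(\infty)}=\alpha\beta_1\vee\xi_H\alpha(\beta\vee\gamma)
\]
to the partition into cosets of $H$. Thus the validity of $\eps_{p,\infty}$ would imply that the subgroups of $M$ satisfy $\delta_p$, contradicting Lemma \ref{delta}(ii).
\end{proof}

\section{Identities valid in the varieties $\V_{p,K}$}\label{valid}

\subsection*{Kernels and traces}
Write $x^\circ$ for $x+(-x)$, and $jx$ for the sum of $j$ copies of $x$. In $\mathbf C$ we have $x^\circ=x$, and in $\mathbf Z$ we have $x^\circ=0$. Checking in these two algebras, we see that in $\V_{p,K}$ the operation $+$ is commutative and associative, and the following equations hold:
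\begin{gather}
-(-x)=x,\quad -(x+y)=(-x)+(-y),\quad x+x^\circ=x,\quad p^2x=x^\circ,\label{e1}\\
m(x,y,z)^\circ=m(x,y,z),\quad m(x,x,y)=m(x,y,x)=m(y,x,x)=x^\circ,\label{e2}\\
\partial(x,y)^\circ=\partial(x,y),\quad y+\partial(x,x)=y,\label{e3}\\
\begin{aligned}
&\lambda(x^\circ,y_1,\dots,y_{K-1},x+z^\circ)\\
&\qquad=px+\partial(x^\circ,y_1)+\partial(y_1,y_2)+\dots+\partial(y_{K-1},x^\circ+z^\circ).
\end{aligned}\label{e4}
\end{gather}

Let $\mathbf B$ be any algebra in $\V_{p,K}$, and put $E=\{x^\circ\mid x\in B\}$. By \eqref{e1}, we have $(x+y)^\circ=x^\circ+y^\circ$, and $e^\circ=-e=e+e=e$ for $e\in E$. So $E$ is a semilattice under $+$; we write $e\le f$ if $e+f=f$. For $e\in E$, the set
\[
G_e=\{x\in B\mid x^\circ=e\}
\]
is an abelian group with zero $e$ and exponent dividing $p^2$. If $e\le f$, then $x\mapsto x+f$ is a homomorphism from $G_e$ to $G_f$.

The \emph{trace} of a congruence $\theta$ is its restriction to $E$. Its \emph{kernel} is
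\[
N_\theta=\{x\in B\mid x\mathrel\theta x^\circ\}.
\]
The kernel contains $E$ and is closed under $+$. The restriction of $\theta$ to $G_e$ is a group congruence, so its blocks are the cosets of the subgroup $N_\theta\cap G_e$.

\begin{lemma}\label{trace}
\begin{enumerate}[(i)]
\item Taking traces is a homomorphism from $\Con\mathbf B$ to a distributive lattice.
\item If $x\in N_{\theta\vee\psi}$, then there is $f\in E$ such that $f\ge x^\circ$, $(f,x^\circ)\in\theta\vee\psi$, and $x+f=y+z$ for some $y\in N_\theta\cap G_f$ and $z\in N_\psi\cap G_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Meets are clearly preserved. Joins are preserved because $x\mapsto x^\circ$ turns any chain of $\theta$- and $\psi$-steps between two elements of $E$ into such a chain inside $E$. By \eqref{e2}, $m$ is a majority operation on $E$. Traces are congruences of $(E,m)$, and an algebra with a majority operation has a distributive congruence lattice.

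(ii) Choose $x=x_0,x_1,\dots,x_r=x^\circ$ with each consecutive pair in $\theta$ or in $\psi$. Let $f=x_0^\circ+\dots+x_r^\circ$. Each $x_i^\circ$ is $(\theta\vee\psi)$-related to $x^\circ$, hence so is $f$. The elements $x_i+f$ form a chain of $\theta$- and $\psi$-steps in the group $G_f$, from $x+f$ to its zero $f$. So $x+f$ lies in the sum of the subgroups $N_\theta\cap G_f$ and $N_\psi\cap G_f$.
\end{proof}

\subsection*{Shortening a chain}
Fix congruences $\alpha,\beta,\gamma$ of $\mathbf B$, and put
\[
\beta'=\beta\vee\alpha\gamma=\beta_0,\qquad \gamma'=\gamma\vee\alpha\beta .
\]
By Lemma \ref{trace}(i) and Remark \ref{betarem}, for finite $k$ the congruence $\beta_k$ has the same trace as $\beta'$, and $\gamma_k$ has the same trace as $\gamma'$.

\begin{definition}
An element $x\in B$ has \emph{depth at most $r$} if there are elements $x^\circ=e_0\le e_1\le\dots\le e_r$ of $E$ such that each pair $(e_{i-1},e_i)$ lies in $\beta'$ or in $\gamma'$, and
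\[
x+e_r=y+z\quad\text{for some } y\in N_{\beta'}\cap G_{e_r} \text{ and } z\in N_{\gamma'}\cap G_{e_r}.
\]
\end{definition}

Repetitions are allowed among the $e_i$, so depth at most $r$ implies depth at most $r+1$.

\begin{lemma}\label{depth}
For finite $k$, the elements of $N_{\beta_k}$ have depth at most $2k$, and those of $N_{\gamma_k}$ have depth at most $2k+1$.
\end{lemma}

\begin{proof}
For $x\in N_{\beta_0}$ take $y=x$ and $z=x^\circ$.

Assume the statement for $\beta_k$, and let $x\in N_{\gamma_k}$. Apply Lemma \ref{trace}(ii) to $\gamma_k=\gamma\vee\beta_k(\alpha\vee\gamma)$. We get $f\ge x^\circ$ with $f\mathrel{\gamma_k}x^\circ$, hence $f\mathrel{\gamma'}x^\circ$, and we get $x+f=z+w$, with $z\in N_\gamma\cap G_f$ and $w\in N_{\beta_k}\cap G_f$. Take a chain of $2k$ steps for $w$. It goes from $f$ to some $e$, and $w+e=y'+z'$, with $y'\in N_{\beta'}\cap G_e$ and $z'\in N_{\gamma'}\cap G_e$. Then
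\[
x+e=y'+(z'+z),\qquad z'+z\in N_{\gamma'}\cap G_e .
\]
Putting $x^\circ$ in front of the chain, we see that $x$ has depth at most $2k+1$.

The passage from $\gamma_k$ to $\beta_{k+1}=\beta\vee\alpha\gamma_k$ is the same, with the roles of $\beta'$ and $\gamma'$ exchanged.
\end{proof}

\begin{lemma}\label{short}
If $x\in N_\alpha$ has depth at most $K$, then $px\in N_{\alpha\beta_1}$.
\end{lemma}

\begin{proof}
Let $e_0,\dots,e_K$, $y$ and $z$ be as in the definition of depth. Let $I$ be the set of those $i$ with $e_{i-1}\mathrel{\beta'}e_i$, and put
\[
g=e_0+\sum_{i\in I}\partial(e_{i-1},e_i),\qquad
f=e_0+\sum_{i=1}^K\partial(e_{i-1},e_i).
\]
By \eqref{e3}, $g$ and $f$ belong to $E$, and
\begin{equation}\label{two}
e_0\mathrel{\beta'}g\mathrel{\gamma'}f .
\end{equation}
Moreover $px\mathrel\alpha e_0$, so that
\begin{equation}\label{rungs}
px+g\mathrel\alpha g,\qquad px+f\mathrel\alpha f .
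\end{equation}

Consider the unary polynomial $t(w)=\lambda(e_0,\dots,e_{K-1},w)$. Equation \eqref{e4}, applied to $x$ and then to $e_0$ in place of $x$, gives
\[
t(x+e_K)=px+f,\qquad t(e_K)=f .
\]
Since $x+e_K=y+z\mathrel{\beta'}z\mathrel{\gamma'}e_K$, we get
\[
px+f\mathrel{\beta'}t(z)\mathrel{\gamma'}f .
\]
By \eqref{rungs}, the pair $(px+f,t(z))$ also lies in $\alpha\vee\gamma'=\alpha\vee\gamma$. Hence it lies in $\beta_0(\alpha\vee\gamma)\le\gamma_0$. As $\gamma'\le\gamma_0$, we obtain $px+f\mathrel{\gamma_0}f$.

By \eqref{two}, it follows that $px+g\mathrel{\gamma_0}g$. By \eqref{rungs}, this pair lies in $\alpha\gamma_0\le\beta_1$. Using \eqref{two} again,
\[
px=px+e_0\mathrel{\beta'}px+g\mathrel{\beta_1}g\mathrel{\beta'}e_0 .
\]
Since $\beta'\le\beta_1$ and $(px)^\circ=e_0$, we have $px\in N_{\alpha\beta_1}$.
\end{proof}

\begin{theorem}\label{holds}
The variety $\V_{p,K}$ satisfies
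\begin{enumerate}[(i)]
\item $\eps_{p,k}$, whenever $2k\le K$;
\item $\eps_{q,k}$, for every prime $q\ne p$ and every $k\le\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
With the above notation, let $\mu=\alpha\beta_1$ and $\nu=\alpha\beta_k$, where $1\le k\le\infty$. By Lemma \ref{trace}(i) and Remark \ref{betarem}, $\mu$ and $\nu$ have the same trace. So $x\mathrel\nu y$ implies $x^\circ\mathrel\mu y^\circ$. This means that, in $\mathbf B/\mu$, every block of $\nu/\mu$ is contained in one of the groups $G_e$ of that algebra.

Consequently, meets and joins of congruences below $\nu/\mu$ are computed separately in each of these groups. Hence the interval $[\mu,\nu]$ embeds in the product of the subgroup lattices of the groups
\[
H_e=N_{\nu/\mu}\cap G_e .
\]

Each $H_e$ has exponent dividing $p^2$. By Lemma \ref{delta}(i), $[\mu,\nu]$ satisfies $\delta_q$ for all $q\ne p$. This proves (ii).

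Now suppose that $2k\le K$. An element of $H_e$ has the form $x/\mu$, with $x\in N_\nu=N_\alpha\cap N_{\beta_k}$. By Lemmas \ref{depth} and \ref{short}, $px\in N_\mu$. Thus $H_e$ has exponent dividing $p$, and $[\mu,\nu]$ satisfies $\delta_p$, again by Lemma \ref{delta}(i).
\end{proof}

\section{Summing up}\label{sum}

For a set $J$ of pairs $(q,k)$, with $q$ a prime and $k$ a positive integer, let
\[
\Sigma_J=\{\eps_{q,k}\mid(q,k)\in J\}.
\]

\begin{theorem}\label{sumup}
For every $J$ and every prime $p$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\Sigma_J\con\eps_{p,\infty}$.
\item Every variety which is generated by a finite algebra of finite type and satisfies $\Sigma_J$ also satisfies $\eps_{p,\infty}$.
\item $(p,k)\in J$ for infinitely many $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) is trivial.

Suppose that (iii) fails. Choose $K\ge2$ such that $2k\le K$ whenever $(p,k)\in J$. Then $\V_{p,K}$ satisfies $\Sigma_J$ by Theorem \ref{holds}, and does not satisfy $\eps_{p,\infty}$ by Theorem \ref{fails}. So (ii) fails.

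To prove that (iii) implies (i), we first check that $\eps_{p,k}$ is nontrivial for all large $k$. The symmetric term $x_1+\dots+x_{p^2+1}$ is idempotent by \eqref{e1}, so it is a Taylor term for $\V_{p,2}$. Since $\mathbf B_{p,2}$ is finite, Theorem \ref{limit} shows that $\alpha\beta_k=\alpha\beta_\infty$ holds in $\Con\mathbf B_{p,2}$ for all large $k$. By Theorem \ref{fails}, $\eps_{p,k}$ fails in this lattice for all large $k$.

Now assume (iii), and let $\V$ satisfy $\Sigma_J$. Then $\V$ satisfies $\eps_{p,k}$ for every finite $k$. In particular it has a Taylor term, by Theorem \ref{taylor}. Let $\alpha,\beta,\gamma$ and $\xi$ be congruences of an algebra in $\V$. Finite meets and joins of congruences commute with unions of chains. So, by Theorem \ref{limit}, $\xi^{(\infty)}$ is the union of the chain $\xi^{(1)}\le\xi^{(2)}\le\dots$. For the same reason, each side of $\eps_{p,\infty}$ is the union of the corresponding sides of the $\eps_{p,k}$. Hence $\eps_{p,\infty}$ holds.
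\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eps_k=\eps_{2,k}$ and $\eps=\eps_{2,\infty}$. Theorem \ref{sumup} gives (i). The algebra $\mathbf A_{2,2k}$ has $48$ elements, and it witnesses (ii) by Theorems \ref{fails} and \ref{holds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonre}]
Let $p_0,p_1,\dots$ be the primes. Let $W_0,W_1,\dots$ be a standard listing of the recursively enumerable sets, in which each $W_e$ receives finitely many new elements at each stage $k\ge1$. The set
\[
J=\{(p_e,k)\mid W_e \text{ receives a new element at stage } k\}
\]
is recursive. So is $\Sigma_J$, since $\eps_{p,k}$ is computable from $(p,k)$ and its length is at least $\max(p,k)$. By Theorem \ref{sumup}, $\eps_{p_e,\infty}$ is a consequence of $\Sigma_J$, in either of the two senses, exactly when $W_e$ is infinite. The set of such $e$ is $\Pi^0_2$-complete.

It remains to give the upper bound in the second statement. Suppose that an inequality $s\le t$ fails for certain congruences of some algebra. Take a pair belonging to $s$ but not to $t$. Its membership in $s$ is witnessed by finitely many elements, and $s\le t$ still fails for the restricted congruences in the subalgebra they generate. Hence, for $\mathbf A$ finite of finite type, a lattice identity fails in the variety generated by $\mathbf A$ if and only if it fails in some finite member. This is a $\Sigma^0_1$ condition. Therefore the statement ``for every such $\mathbf A$, either some member of $\Sigma_J$ fails or $\eps$ does not fail'' is $\Pi^0_2$.
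\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
Let $\mathcal L_K$ be the congruence variety of $\V_{2,K}$. Identifying the last two arguments of $\lambda$ shows that $\mathbf A_{2,K}$ is a term reduct of $\mathbf A_{2,K+1}$. Hence every algebra in $\V_{2,K+1}$ has a term reduct in $\V_{2,K}$, and its congruence lattice is a sublattice of that of the reduct. So $\mathcal L_{K+1}\subseteq\mathcal L_K$.

The intersection $\mathcal L$ of the chain satisfies every $\eps_{2,k}$ with $k$ finite, by Theorem \ref{holds}. A nonprincipal ultraproduct of the lattices $\Con\mathbf B_{2,K}$, for $K\ge2$, belongs to every $\mathcal L_K$, and it fails $\eps_{2,\infty}$ by Theorem \ref{fails}. By Theorem \ref{main}(i), $\mathcal L$ is not a congruence variety.
\end{proof}

\section{Further remarks}\label{fur}

\begin{remark}
Long chains of congruences cannot be avoided in results of this kind. Fix $n$, and restrict $\con$ to congruence $n$-permutable varieties. There every join is a composition of $n$ factors. So, by \cite{Px,W}, each lattice identity amounts to the existence of finitely many terms satisfying a fixed finite set of equations. The compactness of equational logic then shows that the restricted relation is compact.
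\end{remark}

The varieties $\V_{p,K}$ are not congruence modular, since $\alpha\beta_1=\alpha\beta_\infty$ holds in every modular lattice. Our arguments therefore leave the following question open.

\begin{problem}
Suppose that $\Sigma$ implies congruence modularity and that $\Sigma\con\eps$. Is there a finite $\Sigma_0\subseteq\Sigma$ with $\Sigma_0\con\eps$?
\end{problem}

The set of premises in Theorem \ref{nonre} is infinite, and we do not know what happens for finite sets.

\begin{problem}
Is it decidable whether $\eps\con\eps'$, for given lattice identities $\eps$ and $\eps'$?
\end{problem}

\end{document}
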